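# Failure of Competitive Exclusion in a Continuous-Time Multi-Virus Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies $m$ competing SIS viruses that spread over the same strongly connected directed graph, each with one infection rate and one healing rate. When the reproduction numbers are distinct, the model has no coexisting equilibrium, and for two viruses the fitter one always eliminates the other. It is shown that this "winner takes all" principle fails for every $m\ge3$. Specifically, for any $m\ge r\ge3$ there are an unweighted graph, an open set of rates, and an open set of initial states for which (1) the $m-r$ fittest viruses die out exponentially fast, and (2) the $r$ least fit viruses persist in every group, in a sustained oscillation. Thus any number of viruses can coexist, and the virus with the largest reproduction number can be eradicated by weaker ones. Exclusion does hold for every $m$ if all viruses other than the fittest share one healing rate.

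## I. Introduction

A basic question in epidemiology is which of several competing viruses will survive. The classical answer is the competitive exclusion principle: if infection by one virus protects against the others, then only the virus with the largest reproduction number, called the *fittest*, survives. For well-mixed populations this was established in [2]; see also [3]. On a network, the limiting behavior of a single susceptible-infected-susceptible (SIS) virus has been known since [4].

The network version of the principle is known as "winner takes all." It concerns viruses that spread over the same graph and are *homogeneous*, meaning that their rates do not vary over the network. In [5], the principle is derived for two viruses on an undirected graph by a local stability analysis. In [1, Theorems 4 and 5], Liu et al. extend this analysis to directed graphs, and they name the case of more than two viruses as a direction for future work. Global results for two viruses follow from the theory of monotone systems [6]–[8]. Coexistence is known to be possible when the viruses use different graphs or heterogeneous rates [7]–[10], under superinfection [11], and under nonlinear feedback [12]. In all of these cases the viruses coexist at an equilibrium.

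Much less is known for three or more viruses. In [13], equilibria and their local stability are studied. In [14], the tri-virus system is shown not to be monotone, and its convergence is left open. For homogeneous viruses on one graph, the available evidence all favors exclusion. There is no coexisting equilibrium, the fittest virus can invade every equilibrium from which it is absent, and it defeats each rival in a two-virus contest. To the best of our knowledge, neither a general proof nor a counterexample has been given.

In this paper, we settle the question in the negative, under exactly the assumptions on the graph and the rates made in [1, Assumption 3]. There are three contributions. First, for every $m\ge3$, we construct a network on which $m$ viruses with distinct reproduction numbers all persist. Second, we show that any number of the fittest viruses can be eradicated by three or more weaker ones. Both phenomena survive small changes of the rates and of the initial state. Third, we prove that exclusion holds whenever the weaker viruses have a common healing rate, so that three is the smallest number of viruses for which it can fail.

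That self-generated oscillations can permit coexistence where equilibria cannot is an idea of Armstrong and McGehee [15]. Their species respond to a resource through different nonlinear functions. Here all viruses obey the same bilinear law, and the oscillation has to be produced by the network. We also use the linear chain trick [16], in which a long path acts as a delay.

The model is given in Section II and the main results in Section III. Section IV analyzes a reduced system with delays, and Section V realizes it by a network. Section VI concludes. The longer proofs are in the appendix.

### A. Notation

We write $[n]=\{1,\dots,n\}$. The vectors of zeros and ones are $\mathbf 0$ and $\mathbf 1$. Inequalities between vectors are entrywise, and $a\gg b$ means $a_i>b_i$ for all $i$. The spectral radius of $M$ is $\rho(M)$. A *generator* is a square matrix with nonnegative off-diagonal entries and zero row sums.

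### B. Preliminaries

**Lemma 1** (Perron–Frobenius [17]). *Let $M$ be irreducible and nonnegative. Then $\rho(M)$ is a simple eigenvalue with a positive eigenvector, and it is the only eigenvalue with a nonnegative eigenvector.*

**Lemma 2.** *Let $Q(t)$ be a generator on the states $0,1,\dots,m$ with $q_{k0}(t)\ge\delta>0$ for all $k\ne0$. Suppose that a row vector $\psi(t)$ has zero sum and $\dot\psi=\psi Q+f$, where $\|f\|_1\le F$. Then $\|\psi(t)\|_1\le\|\psi(t_0)\|_1+F/\delta$ for $t\ge t_0$.*

## II. The Multi-Virus Model

Consider $n$ groups of individuals and $m$ viruses. Let $x_i^k$ be the fraction of group $i$ infected with virus $k$. The susceptible fractions are $s=\mathbf 1-\sum_kx^k$, and $S=\operatorname{diag}(s)$. The model is

$$\dot x^k=-\delta^kx^k+\beta^kSAx^k,\qquad k\in[m].\tag{1}$$

It is studied on the positively invariant set $\mathcal D=\{x: x^k\ge\mathbf 0,\ \sum_kx^k\le\mathbf 1\}$. Put $\theta_k=\beta^k/\delta^k$. The reproduction number of virus $k$ is $R_k=\theta_k\rho(A)$.

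**Assumption 1.** $A$ is the $0$–$1$ adjacency matrix of a strongly connected directed graph with self-arcs at all vertices, and $\beta^k,\delta^k>0$ for all $k$.

**Assumption 2.** $R_1>R_2>\dots>R_m$ and $R_1>1$.

For $t>0$ we have $s(t)\gg\mathbf 0$, and $x^k(t)\gg\mathbf 0$ whenever $x^k(0)\neq\mathbf 0$. Virus 1 alone has a unique epidemic state $x^*$, with $\mathbf 0\ll x^*\ll\mathbf 1$ [4]. It satisfies $\theta_1(Ax^*)_i=x_i^*/(1-x_i^*)$.

The next lemma is the argument of [1, Theorem 4].

**Lemma 3.** *Under Assumptions 1 and 2, at most one virus is present at any equilibrium.*

*Proof:* At an equilibrium, $SA$ is irreducible. If $x^k\ne\mathbf 0$, then $SAx^k=x^k/\theta_k$, so $1/\theta_k=\rho(SA)$ by Lemma 1. This holds for at most one $k$. ∎

## III. Competitive Exclusion and Its Failure

We begin with the case in which the principle is valid. For $m=2$ the following result is known [6]–[8], and the proof is a comparison argument of the same kind.

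**Theorem 1.** *Let Assumptions 1 and 2 hold, and suppose that viruses $2,\dots,m$ have a common healing rate $\delta$. Then every solution with $x^1(0)\ne\mathbf 0$ converges to $(x^*,\mathbf 0,\dots,\mathbf 0)$.*

*Proof:* Let $y=\sum_{k\ge2}x^k$, so that $\dot y\le\delta(\theta_2SAy-y)$. Let $c=\min x_i^1/x_i^*$ and $c'=\max y_i/x_i^*$, taken over all $i$ and over the $\omega$-limit set. This set is compact and consists of complete orbits. Hence, where an extremum is attained, the corresponding coordinate has zero derivative.

Suppose that $c'>0$. At a maximizer, $0\le\theta_2s_ic'(Ax^*)_i-c'x_i^*$. This gives $s_i>1-x_i^*$, and so $c+c'<1$. In particular, $c'<1$ in all cases.

Therefore there are $t_1,c_0>0$ such that $x^1(t_1)\gg c_0x^*$ and $y(t)\ll(1-c_0)x^*$ for $t\ge t_1$. If at a later time $x^1\ge c_0x^*$ with equality in entry $i$, then $s_i>1-x_i^*$ and $\dot x_i^1>0$. Thus $c\ge c_0>0$.

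At a minimizer, $0\ge\theta_1s_ic(Ax^*)_i-cx_i^*$. This gives $s_i\le1-x_i^*$, and so $c+c'\ge1$. Consequently $c'=0$ and $c\ge1$. The same computation at a maximizer of $x_i^1/x_i^*$ gives $s_i\ge1-x_i^*$, so that maximum is at most $1$. ∎

Our main result shows that the hypothesis on the healing rates cannot be dropped.

**Theorem 2.** *Let $m\ge r\ge3$ and $0<\varepsilon<1$. There exist a graph and rates satisfying Assumptions 1 and 2, with $R_m>1$, and a nonempty open subset $\mathcal U$ of the interior of $\mathcal D$, such that every solution starting in $\mathcal U$ has the following properties.*

1. *The $m-r$ fittest viruses die out: $x^k(t)\to\mathbf 0$ exponentially fast for $k\le m-r$.*
2. *The $r$ least fit viruses persist in every group: $\liminf_{t\to\infty}x_i^k(t)>0$ for all $i$ and all $k>m-r$. The solution does not converge.*
3. *Virus $m-r+2$ infects more than a fraction $1-\varepsilon$ of every group at all times.*

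*The same conclusions hold for all rates sufficiently close to the constructed ones.*

With $r=m$, all the viruses coexist, although by Lemma 3 no two of them can coexist at an equilibrium. With $m=4$ and $r=3$, the fittest virus is eradicated by three viruses, each of which it would defeat alone.

**Remark 1.** Multiplying $\beta^k$ and $\delta^k$ by a common factor changes neither $R_k$ nor the equilibria. Such rescalings turn the system of Theorem 2 into one covered by Theorem 1. Hence the graph, the reproduction numbers, and the initial state together do not determine which viruses survive.

To prove Theorem 2, we first construct the oscillation in a reduced system.

## IV. A Reduced System

The $r$ survivors play three roles. A very slow *background* virus $B$ occupies almost everyone, and the other viruses compete for the small pool of individuals that it releases. A fast virus $H$ is slightly fitter than $B$. The *blockers* $G_1,\dots,G_q$, where $q=r-2$, are fast and slightly less fit than $B$.

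The fast viruses circulate around a ring of three stations, each consisting of a delay line, a filter, and a gate. While $H$ occupies the pool at a gate, the pool grows to a size of about $T$, a large parameter. When the supply of $H$ is interrupted, $B$ reclaims the pool. One such interruption travels around the ring.

At gates 1 and 2, the blockers arrive just as $H$ leaves, and the vacated pool multiplies their mass by about $T$. These two gains outweigh the three losses of about $T^{-3/5}$ caused by their lower fitness. At gate 0, the blockers arrive one after another, when the pool is already small, and each in turn takes nearly all of it. This keeps $H$ out and renews the interruption.

### A. Equations

Stations are indexed by $j\in\{0,1,2\}$, modulo 3, and blockers by $k\in[q]$. Fix

$$\iota=\frac1{1000q},\quad V=300q,\quad\kappa_k=\frac35-3k\iota,\quad(d_0,d_1,d_2)=\Big(\frac34,-\frac34,0\Big).$$

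For large $T$, let $\ell=\ln T$, $w=\sqrt\ell$, $\gamma=1/T$, and $\gamma_k=\kappa_k\ell/T$. Define

$$D_j=T+\frac{d_j\ell}{99},\qquad\mu_k=1+99k+(99k+1-\iota)\frac\ell T,$$

$$\alpha_j=(1+\gamma)e^{\gamma D_j},\qquad\omega_k=\frac{1+\gamma+\gamma_k}{\mu_k},\qquad\eta_j^k=\frac{(1+\gamma)e^{-\gamma_kD_j}}{\mu_k}.$$

Then $D_0+D_1+D_2=3T$ and $0.597\le\kappa_k<0.6$. As $T\to\infty$,

$$2.7\le\alpha_j\le3,\qquad\frac1{101q}\le\omega_k\le\frac1{99},\qquad\eta_j^k=T^{-\kappa_k+o(1)},$$

$$\mu_kD_j=D_j+99kT+(99k+1+kd_j-\iota)\ell+o(1).\tag{2}$$

Let $a_j$ and $b_j^k$ be the inputs of $H$ and $G_k$ to gate $j$, let $h_j$ and $g_j^k$ be their outputs, and let $u_j$ be the pool. The reduced system is

$$\dot a_j=-a_j+\alpha_jh_{j-1}(t-D_j)+\mathrm{err},\tag{3}$$

$$\dot b_j^k=-\omega_kb_j^k+\eta_j^kg_{j-1}^k(t-\mu_kD_j)+\mathrm{err},\tag{4}$$

$$\dot u_j=\ell(1-\sigma_j)+\mathrm{err},\tag{5}$$

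$$\sigma_j=\frac{u_j}{1+a_j+\sum_kb_j^k},\qquad h_j=\sigma_ja_j,\qquad g_j^k=\sigma_jb_j^k.\tag{6}$$

Each $\mathrm{err}$ stands for an arbitrary measurable function bounded in absolute value by $T^{-2V}$.

### B. A Self-Reproducing Pattern

The interruptions occur at times $\tau_p$, $p\in\mathbb Z$, at the station $j=p\bmod3$. For event $p$, let

$$I_p=(\tau_{p-3}+V\ell,\ \tau_p+V\ell],$$

and call $\xi=(t-\tau_p)/\ell$ the *position* of the time $t$. Define

$$W(\xi)=\max\Big\{0,\ \min\Big\{1+\xi,\ 1-\frac{\xi}{250q}\Big\}\Big\}.$$

The pattern consists of the following properties of event $p$, for all $k\in[q]$.

- **(P1)** $|\tau_p-\tau_{p-1}-D_j-\ell|\le2w$.
- **(P2)** $u_j(\tau_p+w)\le6$.
- **(P3)** $h_j(t)\ge\frac\ell2(t-\tau_{p-3}-V\ell)$ for $t\in I_p$ with $t\le\tau_p-w$.
- **(P4)** $h_j\le T^{-0.12+0.01j}$ for $0.8\le\xi\le4-1.1j$.
- **(P5)** On $I_p$, $g_j^k\le\ell^3$ if $j=0$, and $g_j^k\le T^{j(W(\xi)-\kappa_k+2\iota)}$ if $j=1,2$.
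- **(P6)** If $j=0$, then $g_j^k\ge\frac14$ for $\frac{3k}4\le\xi\le\frac{3k}4+\frac\iota2$. If $j=1,2$, then $\int_{\tau_p-w}^{\tau_p+w}g_j^k\,dt\ge T^{j(1-\kappa_k-\iota)}$.

We start the system from a prescribed past. Put $\tau_{-1}=0$, and $\tau_p-\tau_{p-1}=D_j+\ell$ for $p<0$. On $I_p$ with $p<0$, define the outputs as follows.

- $h_j$ equals the lower bound in (P3) where that bound applies, and is zero elsewhere.
- $g_0^k$ equals $1/4$ on the window in (P6), and is zero elsewhere.
- For $j=1,2$, $g_j^k$ equals $T^{j(1-\kappa_k-\iota)}$ on $[\tau_p-1,\tau_p]$, and is zero elsewhere.

Up to time $\tau_{j-3}+V\ell$, let $u_j(t)=1+\ell(t-\tau_p-w)$ on each interval $[\tau_p+w,\tau_{p+3}+w)$. For large $T$, (P1)–(P6) then hold for all $p<0$.

A solution is *admissible* if it is nonnegative and has this past, if (3) and (4) hold on $\mathbb R$ with $a_j,b_j^k$ bounded on $(-\infty,0]$, and if (5) and (6) hold for $t>\tau_{j-3}+V\ell$. The admissible solution with zero errors exists by the method of steps.

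**Proposition 1.** *For all sufficiently large $T$ and every admissible solution, there are times $\tau_p$, $p\ge0$, such that (P1)–(P6) hold for all $p$. Moreover:*

1. *For $t>V\ell$, all of $u_j,a_j,b_j^k$ are $O(\ell T)$, while $u_j\ge1/2$ and $a_j\ge T^{-V-1}$.*
2. *For each $p\ge0$, we have $\alpha_jh_{j-1}(t-D_j)\le a_j(t)/10$ on the unit interval starting at $\tau_{p-1}+D_j+0.8\ell$.*

## V. Realization by a Network

Fix a sufficiently large $T$. We first use a weighted matrix $A$, which depends on a large parameter $\nu$. Let

$$C=\nu^2,\qquad K=\nu^5,\qquad\zeta=\nu^{-8}.$$

Station $j$ consists of a directed path of $L_j=\lfloor\nu D_j\rfloor$ *line* vertices, followed by a *filter* vertex and a *gate* vertex. The three stations are joined into a directed ring. Define a stochastic matrix $P$ as follows. The row of a line vertex or a gate puts weight $1$ on its predecessor. The row of a filter puts weight $(1+\gamma)/\nu$ on its predecessor and the remaining weight on itself.

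Let $c_i=1$ at the gates and $c_i=C$ elsewhere, and set

$$A=K\operatorname{diag}(c)^{-1}P.$$

The rates of the $r$ survivors are given by $\beta=\theta\delta$ and

$$\delta^H=\nu,\quad\delta^B=\frac\ell K,\quad\delta^{G_k}=\frac\nu{\mu_k},\qquad\theta_H=1+\frac\gamma\nu,\quad\theta_B=1,\quad\theta_{G_k}=1-\frac{\gamma_k}\nu.$$

Thus $\theta_H>\theta_B>\theta_{G_q}>\dots>\theta_{G_1}$.

Let $t_0=300qT$. A *$\zeta$-trajectory* is a Lipschitz curve in $\mathcal D$, defined for $t\ge t_0$, that satisfies (1) for these $r$ viruses up to an error of at most $\zeta$ in each coordinate.

**Proposition 2.** *For all sufficiently large $\nu$, there is $\bar x\in\mathcal D$ such that every $\zeta$-trajectory starting at $\bar x$ satisfies*

$$x_i^B\ge1-2\nu^{-3}\quad\text{and}\quad s_i\ge T^{-3}/K$$

*for all $i$ and $t$. Moreover, in every time interval of length $4T$, each of $H,G_1,\dots,G_q$ reaches the level $1/(5K)$ at gate $0$.*

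At an equilibrium where $H$ is present, $\theta_H\rho(SA)=1$, so every fitter virus can invade. The oscillation lowers the average of this quantity.

**Proposition 3.** *For all sufficiently large $\nu$, there are $C_1,C_2>0$ such that every $\zeta$-trajectory starting at $\bar x$ satisfies*

$$\int_{t_0}^t\big(\theta_H\rho(SA)-1\big)\,dt'\le C_1-C_2(t-t_0),\qquad t\ge t_0 .$$

We can now prove the main result.

*Proof of Theorem 2:* Fix $\nu$ so that Propositions 2 and 3 hold and $2\nu^{-3}<\varepsilon/2$. The remaining $m-r$ viruses will be called *intruders*.

*Rates of the intruders.* Along a $\zeta$-trajectory from $\bar x$, let $\varrho(t)=\rho(S(t)A)$, and let $\chi(t)\gg\mathbf 0$ be the corresponding unit eigenvector. The matrix $S(t)$ is Lipschitz in $t$ and stays in a compact set of positive diagonal matrices. By Lemma 1, $\varrho$ is bounded, $\chi$ is bounded away from zero, and $|\dot\chi_i/\chi_i|\le\Lambda$. All these bounds are uniform over the trajectories.

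Choose $\vartheta>0$ so that $((1+\vartheta)^2-1)\theta_H\varrho\le C_2/2$. Give the intruders distinct values $\theta\in(\theta_H,(1+\vartheta)\theta_H)$ and healing rates $\delta>2(\Lambda+1)/C_2$.

*The unweighted graph.* For a large integer $N$, let $n_{ij}=\lceil NA_{ij}\rceil$. Replace vertex $j$ by $\max_in_{ij}$ copies. Draw an arc from each of the first $n_{ij}$ copies of $j$ to every copy of $i$, and add all missing self-arcs.

The first copies span a strongly connected subgraph. Every copy receives an arc from a first copy and sends an arc to a first copy. Hence the new adjacency matrix $\hat A$ satisfies Assumption 1. Divide all infection rates by $N$. Every row sum of $\hat A/N$ is at least $K/C$, so $R_m>1$. Assumption 2 holds with the intruders listed first, followed by $H,B,G_q,\dots,G_1$.

*Tracking.* Let $\zeta_1>0$ be small. Consider a solution $\hat x$ on the new graph in which, at time $t_0$, the survivors in every copy are within $\zeta_1$ of $\bar x$. Restrict attention to the time interval on which all intruder fractions remain below $\zeta_1$.

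The infection rates acting on two copies of one vertex differ by $O(1/N)$. Apply Lemma 2 to the difference of their vectors $(s_i,x_i^1,\dots,x_i^m)$. It shows that the two copies stay within $O(\zeta_1+1/N)$ of each other. Hence the survivors in the first copies solve the weighted system up to an error $O(\zeta_1+1/N)$.

On $[t_0,t_0+1]$, interpolate linearly from the exact weighted solution starting at $\bar x$ to this curve. For large $N$ and small $\zeta_1$, we obtain a $\zeta$-trajectory from $\bar x$ that is within $O(\zeta_1+1/N)$ of every copy. If our time interval is finite, continue the trajectory with zero error.

*Extinction of the intruders.* Let $\hat\chi$ repeat $\chi_i$ on all copies of $i$. Since $s$ and $\chi$ are bounded away from zero, for large $N$ and small $\zeta_1$ we have

$$N^{-1}\hat S\hat A\hat\chi\le(1+\vartheta)\varrho\hat\chi .$$

For an intruder $k$, let $X=\max_i\hat x_i^k/\hat\chi_i$. Then, almost everywhere,

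$$\dot X\le\big(\delta^k(\theta_H\varrho-1+C_2/2)+\Lambda\big)X .$$

By Proposition 3,

$$X(t)\le X(t_0)\exp\big(\delta^kC_1-(t-t_0)\big).$$

If the intruders start sufficiently small, they therefore never reach $\zeta_1$, and the tracking holds for all time. The initial conditions used here contain a nonempty open subset $\mathcal U$ of the interior of $\mathcal D$. This proves item 1. Item 3 follows from Proposition 2.

*Persistence.* Take $N$ large and $\zeta_1$ small enough that the tracking error is much smaller than $T^{-3}/K$. Then all susceptible fractions are bounded away from zero. At a copy of gate 0, each survivor exceeds $1/(6K)$ in every time interval of length $4T$. Since $\dot{\hat x}_i^k\ge-\delta^k\hat x_i^k$, it has a positive lower limit there.

By (1), a positive lower limit passes along each arc, and so it holds at every vertex. By Lemma 3, the solution cannot converge. This proves item 2.

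Finally, a small change in the rates of the survivors only adds a small error in the tracking step, and the conditions on the intruders are open. ∎

## VI. Conclusion

We have shown that the competitive exclusion principle for homogeneous SIS viruses on a common directed graph holds for two viruses and fails for three or more. Any number of viruses can coexist, and the survivors can be exactly the least fit ones. An analysis of the equilibria and their local stability detects none of this.

The construction has limitations. The graph is very large, the healing rates span many orders of magnitude, and the reproduction numbers are large with ratios close to one. We have proved that the oscillation is sustained, but not that it converges to a periodic orbit. The construction also relies on one-way circulation, and whether exclusion holds for every $m$ on undirected graphs remains open.

## VII. Appendix

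*Proof of Lemma 2:* Let $\Pi$ have all ones in column $0$ and zeros elsewhere. Then $Q'=Q-\delta(\Pi-I)$ is a generator, and $\psi\Pi=0$. Hence $\dot\psi=\psi Q'-\delta\psi+f$. The transition matrices of $Q'$ are stochastic, so they do not increase $\|\cdot\|_1$. Variation of constants gives the claim. ∎

*Proof of Proposition 1:* In this proof, $O(\cdot)$ and $o(\cdot)$ refer to $T\to\infty$, uniformly in $p$ and in the solution. At all times,

$$u_j\ge\tfrac12,\qquad h_j,g_j^k\le u_j,\qquad u_j(t')-u_j(t)\le2\ell(t'-t)\quad(t<t').\tag{7}$$

These hold in the prescribed past. Afterwards they follow from (5) and (6), since $\dot u_j\le2\ell$, and $\dot u_j>0$ when $u_j=1/2$. If (P1) holds up to index $p$ and (P2) holds for $p-3$, then (7) gives $u_j\le7\ell T$ on $I_p$.

We use induction on $p$. Fix $p\ge0$ and assume (P1)–(P6) for all smaller indices. We omit the subscript $j$ on $a,u,\sigma,h$. Put

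$$t_-=\tau_{p-3}+V\ell,\qquad t_1=\tau_{p-1}+D_j,\qquad t_2=t_1+0.8\ell .$$

By (P1), $t_1-t_-=3T+O(\ell)$. Let $f(t)=\alpha_jh_{j-1}(t-D_j)$.

*Step 1: the input of $H$.* By (P3) for $p-1$ and (P1) for $p-3$,

$$f(t)\ge1.35\,\ell\,(t-t_-+\ell-2w)\qquad\text{for all }t\le t_1-w .$$

Integrating (3) gives

$$a(t)\ge\tfrac43\ell\,(t-t_-+\ell/2)\qquad\text{on }[t_-,t_1-w].\tag{8}$$

In particular, $a(t_1-w)\ge T$. Since $f\ge0$,

$$a(t)\ge Te^{t_1-w-t}-T^{-2V}\qquad\text{for }t\ge t_1-w.\tag{9}$$

We have $f\le21\ell T$ up to time $t_1+w$. By (P2) for $p-1$ and (7), $f=O(\ell^2)$ on $[t_1+w,t_1+(V+2)\ell]$. On this interval, therefore,

$$a(t)\le22\ell Te^{t_1+w-t}+O(\ell^2).\tag{10}$$

Define

$$\tau_p=t_2+\ln a(t_2).$$

By (9) and (10), $|\ln a(t_2)-0.2\ell|\le2w$. This is (P1).

Let $j'=(j-1)\bmod3$. By (P4) for $p-1$ and (3),

$$|a(t)-e^{\tau_p-t}|\le4T^{-0.12+0.01j'}\qquad\text{on }[t_2,\ t_1+(4-1.1j')\ell].\tag{11}$$

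This interval contains $[\tau_p-w,\tau_p+w]$. If $j=1,2$, it also contains the window in (P4) for $p$.

*Step 2: upper bounds on the inputs of the blockers.* Summing (P1) gives

$$\tau_p-\tau_{p-99k-1}=D_j+99kT+(99k+1)\ell+O(w).$$

Compare this with (2). An output of $G_k$ at position $\xi'$ of event $p-99k-1$ enters (4) at position

$$\xi=\xi'+kd_j-\iota+o(1)\tag{12}$$

of event $p$.

For $c\in\{1,2\}$, let $F(t)=T^{c\sum W((t-\tau_{p'})/\ell)}$, where the sum is over $p'<p$ with $p'\equiv p-1\pmod3$. The summands have disjoint supports, so $\ln F$ decreases at a rate of at most $1/(125q)$. Since $\omega_k\ge1/(101q)$,

$$\int_0^\infty e^{-\omega_ky}F(t-y)\,dy=O(F(t)).$$

The function $W$ is $1$-Lipschitz and supported in $[-1,250q]$, and the shifts in (12) are smaller than $q$. Thus (4), (12), and (P5) for earlier events give, on $I_p$,

$$\begin{aligned}b_1^k&\le T^{-\kappa_k+o(1)}&&(j=1),\\ b_2^k&\le T^{W(\xi)-2\kappa_k+3\iota+o(1)}&&(j=2),\\ b_0^k&\le T^{2W(\xi-3k/4+\iota)-3\kappa_k+4\iota+o(1)}&&(j=0).\end{aligned}\tag{13}$$

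In particular,

$$b_0^k\le T^{-1.2}\qquad\text{whenever }\xi\le\tfrac34(k-1)+\iota.\tag{14}$$

In all three cases, $\sum_kb_j^k\le1$ on $(t_-,\tau_p+w]$.

*Step 3: the pool.* On $[t_-,t_1-w]$ we have $u\ge\frac59\ell(t-t_-)$. Indeed, at a point of equality, (8) gives $\sigma\le5/12$, so that $\dot u\ge\frac7{12}\ell-T^{-2V}>\frac59\ell$.

By (9) on $[t_1-w,t_2]$ and (11) on $[t_2,\tau_p-w]$,

$$\int_{t_1-w}^{\tau_p-w}\frac{dt}{1+a}\le\ell T^{-0.19}+e^{-w}=o(1/\ell).$$

Since $\dot u\ge-\ell u/(1+a)$, the pool loses only a fraction $o(1)$ on this interval, whose length is $O(\ell)$. Hence

$$u\ge(1-o(1))\tfrac59\ell(t-t_-)\qquad\text{on }(t_-,\tau_p-w].$$

On the same interval, $a$ tends to infinity uniformly and $\sum_kb_j^k\le1$. Thus $h=(1-o(1))u$, and (P3) follows. Also, $u(\tau_p-w)\ge1.5\,\ell T$.

On $[\tau_p,\tau_p+w]$, the denominator in (6) is at most $4$. Hence $\dot u\le\frac\ell4(5-u)$, and

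$$u(\tau_p+w)\le5+7\ell Te^{-\ell w/4}\le6 .$$

This is (P2). Integrating (5) now gives

$$\int_{\tau_p-w}^{\tau_p+w}\sigma\,dt\ge T.\tag{15}$$

Next we bound $\sigma$ on three intervals.

- On $(t_-,t_1-w]$, we have $\sigma\le u/a=O(1)$, by (7), (8), and (P2) for $p-3$.
- On $[t_1-w,\tau_p+w]$, (9) gives $1+a\ge e^{\tau_p-t-3w}$, so $\sigma\le T^{1+\xi+o(1)}$.
- On $[\tau_p+w,\tau_p+V\ell]$, we have $\sigma\le u=O(\ell^2)$.

Together these give

$$\sigma\le T^{W(\xi)+o(1)}\qquad\text{on }I_p.\tag{16}$$

For $j=1,2$, (P5) follows from (13) and (16). For $j=0$, (14) and (16) give $g_0^k\le1$ up to time $\tau_p+w$. After that time, $g_0^k\le u=O(\ell^2)$. So (P5) holds in all cases.

*Step 4: stations 1 and 2.* Let $j\in\{1,2\}$. By (P6), event $p-99k-1$ emitted a mass of $G_k$ of at least $T^{(j-1)(1-\kappa_k-\iota)}$. By (12), this mass arrives at positions between $-\iota-o(1)$ and $-\iota/2+o(1)$. Since $\omega_k\le1/99$,

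$$b_j^k\ge T^{(j-1)(1-\kappa_k-\iota)-\kappa_k-\iota/99-o(1)}\qquad\text{for }|t-\tau_p|\le w .$$

Combining this with (15) proves (P6).

On the window in (P4), we have $\sigma=O(\ell^2)$. There, (11) gives $a\le T^{-0.8}+4T^{-0.12+0.01(j-1)}$. This proves (P4).

*Step 5: station 0.* Let $j=0$. A mass of $G_k$ of at least $T^{2(1-\kappa_k-\iota)}$ arrives at positions $3k/4-\iota+o(1)$. Hence, for $3k/4\le\xi\le V$,

$$b_0^k\ge T^{2-3\kappa_k-2\iota-(\xi-3k/4+\iota)/99-o(1)}.\tag{17}$$

For $3/4\le\xi\le V$, both $u$ and $a$ are $O(\ell^2)$, by (P2), (7), and (10).

On $0.8\le\xi\le4$, (17) gives $b_0^1\ge T^{0.16}$. Thus $h\le ua/b_0^1\le T^{-0.12}$, which is (P4).

On the window for $G_k$ in (P6), (17) gives $b_0^k\ge T^{2-3\kappa_k-3\iota}\ge T^{0.2}$. The other blockers are much smaller there.

- For $k'<k$, we have $3\kappa_{k'}\ge3\kappa_k+9\iota$, so (13) gives $b_0^{k'}\le T^{2-3\kappa_k-5\iota+o(1)}$.
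- For $k'>k$, (14) gives $b_0^{k'}\le T^{-1.2}$.

Hence $g_0^k=(1-o(1))u\ge1/4$, which is (P6). This completes the induction.

The upper bounds in item 1 of the proposition follow from $u_j\le7\ell T$, (3), and (4). The lower bounds follow from (7)–(9). Item 2 holds because $f\le3T^{-0.1}$ and $a\ge T^{0.19}$ on $[t_2,t_2+1]$. ∎

*Proof of Proposition 2:* Here $T$ is fixed. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\nu\to\infty$, uniformly in time and in the trajectory. Put

$$y=Kx^H,\qquad z^k=Kx^{G_k},\qquad v=K(\mathbf 1-x^B),\qquad\phi_i=\frac{v_i-y_i-\sum_kz_i^k}{c_i}.$$

Then $SA=\operatorname{diag}(\phi)P$. Up to errors of at most $K\zeta=\nu^{-3}$, a $\zeta$-trajectory satisfies

$$\begin{aligned}\dot y_i&=\nu\big(\theta_H\phi_i(Py)_i-y_i\big),\\ \dot z_i^k&=\frac{\nu}{\mu_k}\big(\theta_{G_k}\phi_i(Pz^k)_i-z_i^k\big),\\ \dot v_i&=\ell(1-\phi_i)+\frac\ell K\big(\phi_i(Pv)_i-v_i\big).\end{aligned}\tag{18}$$

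*The initial state.* Take the admissible solution with zero errors as a reference, and define $\bar x$ by the following values at time $t_0$.

- At gate $j$, set $(y,z^k,v)=(h_j,g_j^k,u_j)$.
- At filter $j$, set $(y,z^k,v)=(a_j,b_j^k,C)$.
- At the $i$th line vertex of station $j$, set $v=C$ and
$$y=\theta_H^i\,\mathbb E\,h_{j-1}(t_0-\Gamma_i),\qquad z^k=\theta_{G_k}^i\,\mathbb E\,g_{j-1}^k(t_0-\mu_k\Gamma_i).$$

Here $\Gamma_i$ is a sum of $i$ independent exponential variables of rate $\nu$. Note that $\theta_H^i\le3$. For large $\nu$, $\bar x\in\mathcal D$.

Consider a $\zeta$-trajectory from $\bar x$. For $t\ge t_0$, let $a_j,b_j^k$ be the values of $y,z^k$ at filter $j$, and let $u_j$ be the value of $v$ at gate $j$. Define $\sigma_j,h_j,g_j^k$ by (6). For $t\le t_0$, use the reference solution.

Let $t^*$ be the first time at which one of the following inequalities fails:

$$y_i+\sum_kz_i^k<T^2\ \text{ at all vertices},\qquad v_i<T^2\ \text{ at gates},\qquad|v_i-C|<2T^2\ \text{ elsewhere}.$$

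They hold at $t_0$ by Proposition 1. We show that (3)–(5) hold on $[t_0,t^*)$ with errors $o(1)$.

*Vertices other than gates.* At these vertices, $\phi_i=1+O(\nu^{-2})$ and

$$\dot v_i=-\frac\ell C\Big(v_i-C-y_i-\sum_kz_i^k\Big)+O(\nu^{-3}).$$

Hence $-1\le v_i-C\le T^2+1$.

Let $y_{\rm out}$ and $z^k_{\rm out}$ be the values at the last line vertex of station $j$. At the filter, (18) becomes

$$\dot a_j=-a_j+(1+\gamma)y_{\rm out}+O(1/\nu),\qquad\dot b_j^k=-\omega_kb_j^k+\frac{1+\gamma}{\mu_k}z^k_{\rm out}+O(1/\nu).\tag{19}$$

So $a_j$, $b_j^k$, and $u_j$ have derivatives $O(1)$. By (6), so do $\sigma_j$, $h_j$, and $g_j^k$.

*Gates.* At gate $j$, consider the row vectors $(\phi,y,z^1,\dots,z^q)$ and $(\sigma_j,h_j,g_j^1,\dots,g_j^q)$. Both have sum $u_j$, and they agree at $t_0$. Let $\psi$ be their difference.

Let $Q$ be the generator in which state $0$, the first coordinate, jumps to $H$ at rate $\nu a_j$ and to $G_k$ at rate $\nu b_j^k/\mu_k$, with return rates $\nu$ and $\nu/\mu_k$. By (18), the first vector solves the forward equation of $Q$ up to an error $O(1)$. The second vector is annihilated by $Q$ and has derivative $O(1)$. Thus $\dot\psi=\psi Q+O(1)$, and Lemma 2 gives

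$$\|\psi\|_1=O(1/\nu).\tag{20}$$

With (18), this proves (5) with error $o(1)$.

*Lines.* Let $y_0(t)$ equal $h_{j-1}(t)$ for $t\le t_0$, and the value of $y$ at gate $j-1$ afterwards. The functions

$$\bar y_i(t)=\theta_H^i\,\mathbb E\,y_0(t-\Gamma_i)$$

solve $\dot{\bar y}_i=\nu(\theta_H\bar y_{i-1}-\bar y_i)$, and they agree with $y_i$ at $t_0$. Since $\phi_i=1+O(\nu^{-2})$,

$$\sup|y_i-\bar y_i|\le\theta_H\sup|y_{i-1}-\bar y_{i-1}|+O(\nu^{-2}).$$

There are $O(\nu)$ line vertices, so $y_i-\bar y_i=O(1/\nu)$ throughout the line.

Now $\theta_H^{L_j}\to e^{\gamma D_j}$, and $\Gamma_{L_j}\to D_j$ in mean square. The function $h_{j-1}$ is bounded, and it is Lipschitz after time $V\ell$ with a constant independent of $\nu$. Using (20), we obtain

$$y_{\rm out}(t)=e^{\gamma D_j}h_{j-1}(t-D_j)+o(1).$$

In the same way,

$$z^k_{\rm out}(t)=e^{-\gamma_kD_j}g^k_{j-1}(t-\mu_kD_j)+o(1).$$

Substituting into (19) proves (3) and (4) with errors $o(1)$.

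*Conclusion.* For large $\nu$, all errors are below $T^{-2V}$. If $t^*<\infty$, continue the reduced solution beyond $t^*$ with zero errors. It is then admissible, so Proposition 1 applies.

Consequently, up to time $t^*$, all $y_i$ and $z_i^k$, and the values of $v$ at the gates, are at most a constant multiple of $\ell T$. The constant depends only on $q$. Together with the bound on $v_i-C$, this shows that none of the inequalities defining $t^*$ can fail. Hence $t^*=\infty$.

Finally, $v_i\le2C$ gives the bound on $x^B$. By Proposition 1, $\sigma_j\ge T^{-2}$, which with (20) gives the bound on $s$. The last assertion follows from (P1), (P3), (P6), and (20). ∎

*Proof of Proposition 3:* Use the admissible solution constructed in the preceding proof, and let

$$Y(t)=\sum_j\ln\big(\alpha_j\sigma_j(t)\big).$$

Since $T^{-2}\le\sigma_j\le T^2$, we have $|Y|\le7\ell$.

*The average of $Y$.* Put $Z_j(t)=\alpha_jh_{j-1}(t-D_j)/a_j(t)$. By Proposition 1, $\ln a_j$ and $\ln h_j$ are bounded for $t>V\ell$, and

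$$\Big|\frac d{dt}\ln a_j-(Z_j-1)\Big|\le T^{1-V}.$$

Write $\ln Z_j=(Z_j-1)-(Z_j-1-\ln Z_j)$. The last bracket is nonnegative. By item 2 of Proposition 1, it is at least $1$ on a unit interval for every event at station $j$. Consecutive events are $T+O(\ell)$ apart. Therefore

$$\int_{t_0}^t\sum_j\ln Z_j\,dt'\le\mathrm{const}-\frac{t-t_0}{2T}.$$

We have $\sigma_j=h_j/a_j$, and delaying the bounded function $\ln h_{j-1}$ changes its integral by a bounded amount. Hence also

$$\int_{t_0}^tY\,dt'\le\mathrm{const}-\frac{t-t_0}{2T}.\tag{21}$$

*The spectral radius.* Fix $t$. We look for a positive eigenvector of $\theta_H\operatorname{diag}(\phi)P$ with eigenvalue $1+\lambda/\nu$, where $|\lambda|\le1/2$. The eigenvector equations determine the ratios of consecutive entries around the ring. As $\nu\to\infty$, up to factors $1+o(1)$ that are uniform in $t$ and $\lambda$, these ratios are

- $e^{(\gamma-\lambda)D_j}$ across line $j$,
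- $(1+\gamma)/(1+\lambda)$ across filter $j$, and
- $\sigma_j$ across gate $j$.

Such an eigenvector exists when the product of the ratios is $1$, that is, when

$$3T\lambda+3\ln(1+\lambda)=Y+o(1).$$

By the intermediate value theorem there is a solution, and it satisfies $|\lambda|\le3\ell/T$. By Lemma 1, $\theta_H\rho(SA)=1+\lambda/\nu$.

Since $\ln(1+\lambda)\ge\lambda-\lambda^2$, for large $\nu$ we obtain

$$(3T+3)\lambda\le Y+28\ell^2/T^2 .$$

Integrating and using (21) proves the proposition with $C_2=1/(10\nu T^2)$. ∎
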